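\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ca}{C_{\alpha}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ord}{\mathcal{O}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Xo}[1]{X_{(#1)}}
\newcommand{\Dmax}{D^{\max}_n}
\newcommand{\cLaw}{\xrightarrow{\ d\ }}
\newcommand{\cPr}{\xrightarrow{\ \PP\ }}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Ordering and Convergence\\ of Large Degrees in Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

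\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Gassmann's theorems on the large degrees of random hyperbolic graphs. For every curvature parameter $\al>0$, the rankings of the nodes by degree and by distance to the centre agree up to any constant rank, and the normalised degrees converge to a Poisson process. For $\al>1/2$, the two rankings separate around rank $n^{1/(1+8\al)}$. One comparison with an explicit function, independent of $n$, supplies the volume estimates in all regimes. The transition then follows from a first moment bound and a central limit argument, without Poissonisation. The proof also removes a logarithmic loss: for $\al>1/2$, the rankings agree up to any rank $o(n^{1/(1+8\al)})$.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 05C80, 05C07, 60G70.

\section{Introduction}

Many \emph{complex networks} are sparse and clustered, and have short distances and power law degrees. Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} proposed the \emph{random hyperbolic graph} as a geometric explanation of these features. Its $n$ nodes are scattered in a hyperbolic disc, and nearby nodes are joined. A parameter $\al$ controls how strongly the nodes are pushed towards the boundary.

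In the \emph{scale-free regime} $\al>1/2$, Gugelmann, Panagiotou and Peter~\cite{GPP} established the power law and showed that the maximum degree is $n^{1/(2\al)+o(1)}$. Gassmann~\cite{Gas} gave a much finer description of the hubs, which also covers the \emph{dense regime} $\al\le 1/2$. It consists of three theorems: the largest degrees are ordered by distance to the centre; for $\al>1/2$ this order lasts until rank $n^{1/(1+8\al)+o(1)}$; and the normalised degrees have a Poisson limit.\medskip

\textbf{Main results}. We reprove all three statements (Theorems~\ref{thm:const}, \ref{thm:trans} and~\ref{thm:conv}), the second in a sharper form. The argument is simplified in three places.

The first is the geometry. The proof in~\cite{Gas} uses a different estimate for the measure of a connection ball in each regime, and a fourth for its derivative, which is a singular integral depending on $n$. We use a single comparison (Lemma~\ref{lem:compare}) with a fixed function $V$. For $\al>1/2$ it gives every expected degree up to a \emph{bounded additive error}. Hence only $V$ has to be differentiated, and $V'$ is the integral of a bounded function.

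The second is the ordering up to polynomial rank. We bound the expected number of inverted pairs directly, so we need not show that all gaps between radii are large. This is also what removes the logarithm.

The third is the failure of the ordering. Given the innermost nodes, their degree differences are, up to a negligible error, sums of independent terms. A characteristic function computation then replaces the Poissonisation, the three-part decomposition of the degrees and the de-Poissonisation of~\cite{Gas}.

We use no earlier result on random hyperbolic graphs. The probabilistic tools are Bernstein's inequality and textbook facts about order statistics and weak convergence.\medskip

\textbf{Structure of the paper}. The model is defined in Section~\ref{sec:model}. Section~\ref{sec:results} states the theorems and relates the proofs to earlier work. Sections~\ref{sec:radii} and~\ref{sec:balls} deal with the radii and the connection balls. Theorems~\ref{thm:const} and~\ref{thm:conv} are proved together in Section~\ref{sec:const}, and Theorem~\ref{thm:trans} in Section~\ref{sec:trans}.

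\section{Definition of the Model}\label{sec:model}

\subsection{Hyperbolic Geometry}

We use polar coordinates in the hyperbolic plane of curvature $-1$. The \emph{radius} $r(x)$ of a point $x$ is its distance to the origin. If two points have radii $r$ and $s$ and make an angle $\theta\in[0,\pi]$ at the origin, their distance $d$ satisfies $\cosh d=\cosh r\cosh s-\sinh r\sinh s\cos\theta$. We write this law of cosines as
\begin{equation}\label{eq:cos}
2\cosh d=e^{s}\,b(r,\theta)+e^{-s}\,b(r,\pi-\theta),
\end{equation}
where
\begin{equation}\label{eq:b}
b(r,\theta)\coloneqq\cosh r-\sinh r\cos\theta=e^{r}\sin^2(\theta/2)+e^{-r}\cos^2(\theta/2).
\end{equation}

\subsection{The Random Hyperbolic Graph}

Let $\al,\nu>0$ be fixed, let $n$ be large and put $R\coloneqq2\log(n/\nu)$. Let $\mu_n$ be the law of a point with a uniform angle and an independent radius with distribution function
\begin{equation}\label{eq:F}
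F_n(s)\coloneqq\frac{\cosh(\al s)-1}{\cosh(\al R)-1}
=e^{\al(s-R)}\Big(\frac{1-e^{-\al s}}{1-e^{-\al R}}\Big)^2,\qquad 0\le s\le R.
\end{equation}
The nodes of the graph $\mathcal G_{\al,\nu}(n)$ are independent points $X_1,\dots,X_n$ with law $\mu_n$. Two of them are adjacent when their distance is at most $R$. The \emph{connection ball} $\B_x$ is the closed ball of radius $R$ around $x$, so $\deg(X_i)$ counts the other nodes in $\B_{X_i}$.

\section{Results}\label{sec:results}

\subsection{Ordering of Large Degrees}

List the nodes by increasing radius as $\Xo1,\dots,\Xo n$, and consider the event
\[
\Ord(k)\coloneqq\Big\{\deg(\Xo1)>\dots>\deg(\Xo k)>\max_{i>k}\deg(\Xo i)\Big\}.
\]

\begin{thm}\label{thm:const}
For all $\al,\nu>0$ and every fixed $k\ge1$, the event $\Ord(k)$ holds with high probability.
\end{thm}

\begin{thm}\label{thm:trans}
Let $\al>1/2$, $\nu>0$ and $\beta\coloneqq1/(1+8\al)$.
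\begin{enumerate}
\item[(a)] If $k_n$ are positive integers with $k_n=o(n^\beta)$, then $\Ord(k_n)$ holds with high probability.
\item[(b)] If $\omega_n\to\infty$, then with high probability $\deg(\Xo i)<\deg(\Xo{i+1})$ for some $i\in[n^\beta,n^\beta\omega_n]$.
\end{enumerate}
\end{thm}

These are Theorems 3.1 and 3.2 of~\cite{Gas}, except that (a) is proved there for $k_n=n^\beta(\log n)^{-2\al}$. We keep two ideas from that paper. One is to compare two degrees by an exponential bound. The other is to look for an inversion among several pairs of nodes with almost equal radii and almost disjoint balls.

Cirkovic, Wang and Cline~\cite{CWC} prove an analogue of (a), also with a logarithmic loss, for Norros--Reittu and Chung--Lu graphs. They represent order statistics by exponential variables, as we do, and then bound all the gaps from below. Noisy rankings have also been studied in statistics~\cite{DO,HM}, where summing the probabilities of pairwise inversions is a familiar device.

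\subsection{Convergence of Large Degrees}

Let $M_p(E)$ be the space of locally finite point measures on $E$, with the vague topology; atoms outside $E$ are discarded. Let $\eta_g$ be the Poisson process on $E$ with intensity $g(y)\,dy$, and let $\Dmax$ be the maximum degree. Put $\ca\coloneqq\frac{2\al}{\pi(\al-1/2)}$ for $\al>1/2$, and, for all $\al>0$,
\begin{equation}\label{eq:Varccos}
V_\al(r)\coloneqq\frac1\pi\int_0^1\arccos\Big(\max\Big(-1,\frac{\cosh r-x^{-1/\al}}{\sinh r}\Big)\Big)dx\quad(r>0),\qquad V_\al(0)\coloneqq1.
\end{equation}

\begin{thm}\label{thm:conv}
Let $\al,\nu>0$ and let $\mathcal E$ be an exponential variable with mean $1$.\\
$\bullet$ If $\al<1/2$, then, with $g_1(y)\coloneqq2\pi^2\nu^{2\al}|y|$,
\[
\sum_{i=1}^n\delta_{(\deg(X_i)-n)/n^{\al+1/2}}\cLaw\eta_{g_1}\ \text{ in }M_p((-\infty,0]),
\qquad \pi\nu^\al\frac{n-\Dmax}{n^{\al+1/2}}\cLaw\mathcal E^{1/2}.
\]
$\bullet$ If $\al=1/2$, then, with $g_2(y)\coloneqq\nu\,|(V_{1/2}^{-1})'(y)|\sinh(V_{1/2}^{-1}(y)/2)$,
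\[
\sum_{i=1}^n\delta_{\deg(X_i)/n}\cLaw\eta_{g_2}\ \text{ in }M_p((0,1]),
\qquad \frac{\Dmax}{n}\cLaw V_{1/2}\Big(2\arcosh\Big(1+\frac{\mathcal E}{2\nu}\Big)\Big).
\]
$\bullet$ If $\al>1/2$, then, with $g_3(y)\coloneqq2\al(\ca\nu)^{2\al}y^{-2\al-1}$,
\[
\sum_{i=1}^n\delta_{\deg(X_i)/n^{1/(2\al)}}\cLaw\eta_{g_3}\ \text{ in }M_p((0,\infty]),
\qquad \frac{\Dmax}{\ca\nu n^{1/(2\al)}}\cLaw\mathcal E^{-1/(2\al)}.
\]
\end{thm}

The variables $\mathcal E^{1/2}$ and $\mathcal E^{-1/(2\al)}$ have the Weibull$(2)$ and Fr\'echet$(2\al)$ laws, so this is Theorem 3.3 of~\cite{Gas}. As noted there, the case $\al>1/2$ can also be deduced from the general results of Bhattacharjee and Schulte~\cite{BS}. Both papers approximate large degrees by a function of the radii or weights, and so do we.

The function $V_\al$ appears in~\cite{Gas} as the limit of the measure of a connection ball, with no rate of convergence, and is used there for $\al=1/2$. Our observation is that it is accurate enough for every regime, and easy to handle once it is written as an integral over the angle. Geometrically, $\log b$ is the classical Busemann function, so the approximation replaces large balls by horoballs. Passing to an idealised limiting geometry is in the spirit of Fountoulakis and M\"uller~\cite{FM}.\medskip

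\textbf{Asymptotic notation.} Limits are taken as $n\to\infty$ unless stated otherwise, and ``with high probability'' means with probability tending to $1$. We write $Z_n=O_\PP(z_n)$ if $Z_n/z_n$ is tight, and $Z_n=o_\PP(z_n)$ if $Z_n/z_n\to0$ in probability. The positive constants $c$ and $C$ do not depend on $n$ and may change from line to line.

\section{Asymptotics of the Radii}\label{sec:radii}

Call $nF_n(r(x))$ the \emph{level} of a point $x$. It is the expected number of nodes closer to the centre than $x$. The levels of $X_1,\dots,X_n$ are independent and uniform on $[0,n]$. Let $U_i$ be the level of $\Xo i$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. The order statistics of $n$ independent uniform variables on $[0,1]$ have the joint law of $(\Gamma_i/\Gamma_{n+1})_{i\le n}$, see~\cite[Section III.3]{Fel}. We may therefore construct all the graphs on one probability space so that
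\[
U_i=n\Gamma_i/\Gamma_{n+1},\qquad 1\le i\le n.
\]
By the law of large numbers, almost surely,
\begin{equation}\label{eq:U}
U_i\to\Gamma_i\ \text{ for fixed }i,\qquad U_k/k\to1\ \text{ if }k=k(n)\to\infty,\ k\le n.
\end{equation}
Let $r_n(u)$ be the radius at level $u$, and let $J_n\coloneqq[1/\log n,\,n]$.

\begin{lem}\label{lem:radii}
For fixed $u>0$, we have $r_n(u)\sim\al^{-1}\nu^{-\al}n^{\al-1/2}\sqrt u$ if $\al<1/2$, and $r_n(u)\to2\arcosh(1+\frac u{2\nu})$ if $\al=1/2$. If $\al>1/2$, then uniformly for $u\in J_n$,
\[
r_n(u)\to\infty,\qquad ne^{-r_n(u)/2}\sim\nu(n/u)^{1/(2\al)},\qquad r_n'(u)\sim\frac1{\al u}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:F}, $\cosh(\al r_n(u))=1+\lambda_nu$, where $\lambda_n\coloneqq(\cosh(\al R)-1)/n\sim\frac12\nu^{-2\al}n^{2\al-1}$. Now use $\cosh t-1\sim t^2/2$ at $0$ and $\cosh t\sim e^t/2$ at infinity. For the last claim, differentiating the same identity gives $r_n'(u)=\tanh(\al r_n(u)/2)/(\al u)$.
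\end{proof}

\section{Measures of the Connection Balls}\label{sec:balls}

Write $p_n(r)\coloneqq\mu_n(\B_x)$ when $r(x)=r$. If we drop the last term of~\eqref{eq:cos}, the connection rule essentially becomes $e^{s-R}\le1/b(r,\theta)$. If we also drop the last factor of~\eqref{eq:F}, the probability of this event becomes
\[
V(r)\coloneqq\frac1\pi\int_0^\pi\min\big(1,b(r,\theta)^{-\al}\big)\,d\theta.
\]
Note that $\pi V(r)$ is the area of $\{(x,\theta)\in(0,1]\times[0,\pi]:b(r,\theta)\le x^{-1/\al}\}$. Integrating first over $\theta$ shows that $V$ is the function $V_\al$ of~\eqref{eq:Varccos}.

The next lemma bounds the cost of the two omissions. Its monotonicity statement is well known~\cite{BFM,GPP}.

\begin{lem}\label{lem:compare}
For every $\al>0$, the function $p_n$ is non-increasing and, uniformly for $r\in[0,R]$,
\[
p_n(r)=V(r)+O\big(e^{r-R}\,V(r)+e^{-\al R}(1-V(r))\big).
\]
\end{lem}

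\begin{proof}
For fixed $s\le R$ and $\theta$, the right side of~\eqref{eq:cos} is convex in $r$, and at $r=0$ it is at most $2\cosh R$. Hence the radii $r$ for which $d\le R$ form an interval starting at $0$. This gives the monotonicity.

Put $\tau\coloneqq e^{r-R}\le1$. The last term of~\eqref{eq:cos} and the number $2\cosh R-e^R$ both lie in $[0,e^r]$, so
\begin{equation}\label{eq:sandwich}
e^{s-R}\,b(r,\theta)\le1-\tau\quad\Longrightarrow\quad d\le R\quad\Longrightarrow\quad e^{s-R}\,b(r,\theta)\le1+\tau.
\end{equation}
For $w\ge0$, let $G_n(w)\coloneqq\PP[e^{r(X_1)-R}\le w]$ and $G(w)\coloneqq\min(1,w^\al)$. Take $n$ so large that $\ep\coloneqq e^{-\al R}\le1/3$. By~\eqref{eq:F}, we have $G_n=G\cdot\big(1-\frac{\ep(1-G)}{(1-\ep)G}\big)^2$ where $G\ge\ep$, and $G_n=0$ elsewhere. In both cases,
\begin{equation}\label{eq:G}
G-3\ep(1-G)\le G_n\le G.
\end{equation}
By~\eqref{eq:sandwich}, $p_n(r)$ lies between the two numbers $\frac1\pi\int_0^\pi G_n\big((1\pm\tau)/b(r,\theta)\big)d\theta$. Therefore
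\[
(1+3\ep)(1-\tau)^\al\,V(r)-3\ep\le p_n(r)\le(1+\tau)^\al\,V(r).
\]
Since $(1\pm\tau)^\al=1+O(\tau)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:V}
The function $V$ is a decreasing $C^1$ diffeomorphism from $[0,\infty)$ onto $(0,1]$, and $V'(0)=-\al/\pi$. If $\al>1/2$, then $V'(r)\sim-\frac12\ca e^{-r/2}$ and $V(r)\sim\ca e^{-r/2}$ as $r\to\infty$.
\end{lem}

\begin{proof}
We have $V(0)=1$, and $V(r)\to0$ as $r\to\infty$ by bounded convergence. By~\eqref{eq:b}, $|\partial_rb|\le b$, so the integrand defining $V$ is $\al$-Lipschitz in $r$. For $r>0$ we have $b=1$ at a single angle, so we may differentiate under the integral:
\[
-V'(r)=\frac\al\pi\int_0^\pi\one_{\{b>1\}}\,b^{-\al}\,\frac{\partial_rb}{b}\,d\theta.
\]
The condition $b>1$ means $\cos\theta<\tanh(r/2)$, which implies $\partial_rb=\sinh r-\cosh r\cos\theta>0$. Thus $V'<0$. By bounded convergence, $V'$ is continuous and tends to $\frac\al\pi\int_{\pi/2}^\pi\cos\theta\,d\theta=-\al/\pi$ as $r\to0$.

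Let $\al>1/2$ and substitute $\theta=2te^{-r/2}$. For fixed $t$, both $b$ and $\partial_rb$ tend to $t^2$ as $r\to\infty$. Since $b\ge e^r(\theta/\pi)^2=(2t/\pi)^2$, the integrand is at most $\min(1,(2t/\pi)^{-2\al})$, which is integrable. Hence
\[
-e^{r/2}\,V'(r)\longrightarrow\frac{2\al}\pi\int_1^\infty t^{-2\al}\,dt=\frac{\ca}2.
\]
Integrating $V'$ over $[r,\infty)$ gives the estimate for $V(r)$.
\end{proof}

Set $m(u)\coloneqq np_n(r_n(u))$. This non-increasing function is within $1$ of the expected degree of a node at level $u$. Define a scale $a_n$, a centring $\kappa_n$ and a continuous, strictly decreasing function $T$ on $(0,\infty)$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & a_n & \kappa_n & T(u)\\\hline
\al<1/2 & n^{\al+1/2} & n & -\sqrt u/(\pi\nu^\al)\\
\al=1/2 & n & 0 & V\big(2\arcosh(1+\frac u{2\nu})\big)\\
\al>1/2 & n^{1/(2\al)} & 0 & \ca\nu\,u^{-1/(2\al)}
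\end{array}
\]

\begin{prop}\label{prop:m}
For every $\al>0$, we have $(m(u)-\kappa_n)/a_n\to T(u)$ locally uniformly on $(0,\infty)$. If $\al>1/2$ and $f(u)\coloneqq\ca\nu(n/u)^{1/(2\al)}$, then uniformly for $u\le v$ in $J_n$,
\begin{equation}\label{eq:m}
m(u)=(1+o(1))f(u)+O(1),\qquad m(u)-m(v)=(1+o(1))\big(f(u)-f(v)\big)+O(1).
\end{equation}
\end{prop}

\begin{proof}
Let $\al>1/2$. Since $V(r)=O(e^{-r/2})$, the error in Lemma~\ref{lem:compare} is $O(e^{-R/2})=O(1/n)$. So $m(u)=nV(r_n(u))+O(1)$. By Lemmas~\ref{lem:radii} and~\ref{lem:V}, uniformly on $J_n$,
\[
nV(r_n(u))\sim f(u),\qquad \frac{d}{du}\,nV(r_n(u))\sim-\frac{f(u)}{2\al u}=f'(u).
\]
The first relation and the integral of the second over $[u,v]$ give~\eqref{eq:m}. In particular, $m(u)/a_n\to T(u)$.

Now let $\al\le1/2$, fix $u$ and apply the same three lemmas. For $\al=1/2$ they give $m(u)/n=V(r_n(u))+o(1)\to T(u)$. For $\al<1/2$ they give
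\[
n-m(u)=(1+o(1))\,n\big(1-V(r_n(u))\big)+O(1/n)\sim\frac\al\pi\,n\,r_n(u)\sim-a_nT(u).
\]
In each case the convergence is locally uniform, because $m$ is monotone and $T$ is continuous.
\end{proof}

\section{Constant Rank Ordering and Convergence (Proof of Theorems~\ref{thm:const} and~\ref{thm:conv})}\label{sec:const}

We use Bernstein's inequality in the following form. If $Z$ is a sum of independent variables with values in $[-1,1]$ and $\operatorname{Var}Z\le\sigma^2$, then for $t>0$,
\begin{equation}\label{eq:bern}
\PP\big[|Z-\EE Z|\ge t\big]\le2\exp\Big(-\frac{t^2}{2\sigma^2+2t}\Big).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:const} and~\ref{thm:conv}]
By~\eqref{eq:U} and Proposition~\ref{prop:m}, for each fixed $k$,
\begin{equation}\label{eq:mU}
(m(U_k)-\kappa_n)/a_n\to T(\Gamma_k)\quad\text{almost surely}.
\end{equation}
Given $X_j$, the degree of $X_j$ is binomial with parameters $n-1$ and $p=p_n(r(X_j))$. For $t=\sqrt{np+1}\,\log^2n$, the bound~\eqref{eq:bern} is at most $2e^{-(\log n)^2/4}=o(1/n)$. Hence, with high probability,
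\[
\max_{i\le n}\big|\deg(\Xo i)-m(U_i)\big|\le1+\sqrt{m(U_1)+1}\,\log^2n.
\]
The right side is $o_\PP(a_n)$: use $m\le n$ if $\al\le1/2$, and~\eqref{eq:mU} if $\al>1/2$. Put $Y_i\coloneqq(\deg(\Xo i)-\kappa_n)/a_n$. Since $m(U_i)$ is non-increasing in $i$, we obtain, for each fixed $k$,
\begin{equation}\label{eq:key}
\Big(Y_1,\dots,Y_k,\ \max_{i>k}Y_i\Big)\cPr\big(T(\Gamma_1),\dots,T(\Gamma_k),T(\Gamma_{k+1})\big).
\end{equation}
The coordinates of the limit are strictly decreasing, which proves Theorem~\ref{thm:const}. We also get $(\Dmax-\kappa_n)/a_n\cPr T(\Gamma_1)$, which gives the three limit laws for $\Dmax$.

Let $E$ be the interval in Theorem~\ref{thm:conv}, and let $\varphi\ge0$ be continuous with compact support in $E$. Then $\varphi$ vanishes below $T(u_0)$ for some $u_0$. As $\PP[\Gamma_{k+1}>u_0]\to1$ when $k\to\infty$, it follows from~\eqref{eq:key} that $\sum_i\varphi(Y_i)\cPr\sum_i\varphi(T(\Gamma_i))$. So the Laplace functionals converge, which is equivalent to $\sum_i\delta_{Y_i}\cLaw\sum_i\delta_{T(\Gamma_i)}$ in $M_p(E)$, see~\cite[Chapter 3]{Res}. The limit is the image of a unit rate Poisson process under $T$, so it is Poisson with intensity $|(T^{-1})'(y)|\,dy$. In the three regimes, $T^{-1}(y)$ equals
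\[
\pi^2\nu^{2\al}y^2,\qquad 2\nu\big(\cosh(V^{-1}(y)/2)-1\big),\qquad(\ca\nu/y)^{2\al},
\]
and differentiation gives $g_1$, $g_2$ and $g_3$.
\end{proof}

\section{The Ordering Transition (Proof of Theorem~\ref{thm:trans})}\label{sec:trans}

Let $\al>1/2$. For $x\in[0,1]$ we have $\frac{1-x}{2\al}\le1-x^{1/(2\al)}\le1-x$. Hence, for $u\le v$,
\begin{equation}\label{eq:f}
\frac{f(u)}{2\al}\,\frac{v-u}{v}\le f(u)-f(v)\le f(u)\,\frac{v-u}v.
\end{equation}
Near rank $k$, the degrees are of order $M\coloneqq f(k)$ and fluctuate by about $\sqrt M$, while the closest expected degrees differ by about $M/k^2$. Both halves of the proof therefore turn on the ratio
\begin{equation}\label{eq:ratio}
\frac{k^2}{\sqrt M}=(\ca\nu)^{-1/2}\Big(\frac k{n^\beta}\Big)^{2+1/(4\al)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(a)]
Write $k=k_n$. The event $\Ord(k)$ shrinks as $k$ grows, so we may assume that $k\to\infty$. Note that $M\ge f(n^\beta)=\ca\nu n^{4\beta}$ for large $n$. Call an ordered pair of nodes $(x,y)$, with levels $u$ and $v$, \emph{inverted} if
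\[
1/\log n\le u\le2k,\qquad u<v,\qquad\deg(x)\le\deg(y).
\]
By~\eqref{eq:U}, with high probability $U_1\ge1/\log n$ and $U_k\le2k$. In that case $\Ord(k)$ can fail only if some pair is inverted.

Condition on $X_1$ and $X_2$, with levels $u\in[1/\log n,2k]$ and $v>u$. The difference
\[
\deg(X_1)-\deg(X_2)=\sum_{j\ge3}\big(\one_{\B_{X_1}}-\one_{\B_{X_2}}\big)(X_j)
\]
has variance at most $2m(u)$ and mean $\Delta\coloneqq\frac{n-2}n(m(u)-m(v))\in[0,m(u)]$. Put $h\coloneqq\min(1,(v-u)/k)$, so that $(v-u)/v\ge h/3$. By~\eqref{eq:m} and~\eqref{eq:f}, we have $\Delta+C\ge cf(u)h$, and thus $\Delta^2\ge cf(u)^2h^2-C$. Also $f(u)\ge M/2$ and $m(u)\le2f(u)$. So~\eqref{eq:bern} gives
\[
\PP\big[\deg(X_1)\le\deg(X_2)\,\big|\,X_1,X_2\big]\le2e^{-\Delta^2/(12f(u))}\le Ce^{-cMh^2}.
\]
The levels are independent and uniform on $[0,n]$, so the expected number of inverted pairs is at most
\[
\int_0^{2k}\!\!\int_u^nC\Big(e^{-cM(v-u)^2/k^2}+e^{-cM}\Big)\,dv\,du=O\Big(\frac{k^2}{\sqrt M}+n^2e^{-cM}\Big).
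\]
This tends to $0$ by~\eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(b)]
Take $k\coloneqq\lfloor n^\beta\min(\sqrt{\omega_n},\log n)\rfloor$ and $M\coloneqq f(k)$. Then $k=n^{\beta+o(1)}$ and $M=n^{4\beta+o(1)}$. Together with~\eqref{eq:ratio}, this gives
\begin{equation}\label{eq:scales}
k=o(\sqrt M)\qquad\text{and}\qquad M/k^2=o(\sqrt M).
\end{equation}
Fix an integer $\ell\ge1$, on which constants may now depend, and set $K\coloneqq(\ell+1)k$. For large $n$ we have $[k,K]\subset[n^\beta,n^\beta\omega_n]$. We shall select $\ell$ pairs of consecutive nodes with ranks in $[k,K]$ whose degree differences are asymptotically independent centred Gaussians.\medskip

\noindent$\bullet$ \textbf{First step: Pairs with almost equal expected degrees}\\
For $1\le j\le\ell$, let $i_j$ minimise $U_{i+1}-U_i$ over $jk\le i\le(j+1)k-2$. Set $x_j\coloneqq\Xo{i_j}$ and $y_j\coloneqq\Xo{i_j+1}$. These $2\ell$ nodes are distinct, and by~\eqref{eq:U} their levels lie in $[k/2,2K]$ with high probability. The minimum of $k-1$ independent standard exponential variables has mean $1/(k-1)$, so $U_{i_j+1}-U_{i_j}=O_\PP(1/k)$.

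Let $M_j\coloneqq n\mu_n(\B_{x_j})=m(U_{i_j})$. By~\eqref{eq:m}, \eqref{eq:f} and~\eqref{eq:scales}, we have $cM\le M_j\le CM$ with high probability, and
\begin{equation}\label{eq:means}
n\mu_n(\B_{x_j})-n\mu_n(\B_{y_j})=O_\PP(M/k^2+1)=o_\PP(\sqrt M).
\end{equation}

\noindent$\bullet$ \textbf{Second step: Their balls are almost disjoint}\\
Let $x$ and $y$ be two of the $2\ell$ selected nodes. The selection used only the radii, so the angle $\psi$ between $x$ and $y$ is uniform on $[0,\pi]$. Both radii are at least $\rho\coloneqq r_n(U_k)$. Any point of $\B_x\cap\B_y$ makes an angle of at least $\psi/2$ with $x$ or with $y$. By~\eqref{eq:b} and~\eqref{eq:sandwich}, its radius $s$ satisfies $e^{s-R}e^\rho\sin^2(\psi/4)\le2$. The upper bound in~\eqref{eq:G} now gives
\begin{equation}\label{eq:overlap}
n\mu_n(\B_x\cap\B_y)\le\frac{2^\al\,ne^{-\al\rho}}{\sin^{2\al}(\psi/4)}=o_\PP(M).
\end{equation}
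The last equality holds because $\al>1/2$ and, by Lemma~\ref{lem:radii} and~\eqref{eq:U}, almost surely $\rho\to\infty$ and $ne^{-\rho/2}\sim M/\ca$.\medskip

\noindent$\bullet$ \textbf{Third step: Gaussian limit}\\
Condition on $\Xo1,\dots,\Xo K$, which determine the selected nodes. The other $N\coloneqq n-K$ nodes, taken in random order, are independent. Their common law $\mu'$ is $\mu_n$ conditioned on the radius exceeding $r(\Xo K)$. This conditioning removes mass $U_K/n$, so, uniformly over Borel sets $A$,
\begin{equation}\label{eq:tv}
|N\mu'(A)-n\mu_n(A)|\le K+U_K=o_\PP(\sqrt M).
\end{equation}
Define $\xi_j\coloneqq(\one_{\B_{x_j}}-\one_{\B_{y_j}})/\sqrt{2M_j}$ and $Z_j\coloneqq\sum_{i>K}\xi_j(\Xo i)$. By~\eqref{eq:means}, \eqref{eq:overlap} and~\eqref{eq:tv},
\[
N\!\int\xi_j\,d\mu'\cPr0,\qquad N\!\int\xi_j\xi_{j'}\,d\mu'\cPr\one_{\{j=j'\}},\qquad\sup|\xi_j|\cPr0.
\]
Fix $t\in\mathbb R^\ell$ and put $\xi\coloneqq\sum_jt_j\xi_j$. Since $|e^{\ii\xi}-1-\ii\xi+\xi^2/2|\le|\xi|^3$, we obtain
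\[
\EE\big[e^{\ii\,t\cdot Z}\,\big|\,\Xo1,\dots,\Xo K\big]=\Big(\int e^{\ii\xi}\,d\mu'\Big)^N=\Big(1-\frac{|t|^2/2+o_\PP(1)}N\Big)^N\cPr e^{-|t|^2/2}.
\]
The left side is bounded by $1$ in modulus, so we may take expectations. Thus $Z=(Z_1,\dots,Z_\ell)$ converges in distribution to a standard Gaussian vector.

The first $K$ nodes contribute at most $K=o(\sqrt M)$ to any degree, so
\[
\frac{\deg(x_j)-\deg(y_j)}{\sqrt{2M_j}}=Z_j+o_\PP(1).
\]
Consequently $\PP[\deg(x_j)\ge\deg(y_j)\text{ for all }j\le\ell]\to2^{-\ell}$. The probability that the conclusion of (b) fails therefore has upper limit at most $2^{-\ell}$. As $\ell$ is arbitrary, it tends to $0$.
\end{proof}

\begin{rem}
The proofs use the definition of $R$ only through $ne^{-R/2}\to\nu$. In the Poissonised model, whose nodes form a Poisson process with intensity $n\mu_n$, the number of nodes is $n+O_\PP(\sqrt n)$. Conditioning on this number gives the same three theorems for that model. For $\al<1/2$, the change of centring is negligible because $\sqrt n=o(a_n)$.
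\end{rem}

\end{document}
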